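\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{lemmalet}[theoremlet]{Lemma}
\newtheorem{definitionlet}[theoremlet]{Definition}
\newtheorem*{CET}{Chart Extension Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remarknonum}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cang}{\tilde{\sphericalangle}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Diffeomorphism Stability, One Chart at a Time]{Diffeomorphism Stability in Codimension Three,\\ One Chart at a Time}
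\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pro and Wilhelm proved that a noncollapsing convergent sequence of closed
Riemannian $n$--manifolds with a lower sectional curvature bound has
eventually constant diffeomorphism type, if the singularities of the limit
lie along Riemannian manifolds of codimension at most three. We give a short
proof that needs no tubular neighborhoods of the singular strata. It uses
only that every point of the limit is $(n-3,\delta(n))$--strained, so the
singular set need not be a union of manifolds.
\end{abstract}

\maketitle

Fix $n\in\mathbb{N}$, $k\in\R$ and $v,D>0$, and write $\mathcal{M}$ for the
class of closed, connected Riemannian $n$--manifolds $M$ with
\[
\sec M\geq k,\qquad \operatorname{vol}M\geq v,\qquad \operatorname{diam}M\leq D.
\]
The Gromov--Hausdorff limit $X$ of a sequence in $\mathcal{M}$ is an
$n$--dimensional Alexandrov space. By Perelman's Stability Theorem
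\cite{Kap2}, the terms of the sequence are eventually homeomorphic to $X$.
Grove and Wilhelm \cite{GW2} asked whether they are eventually diffeomorphic
to one another.

\begin{definitionlet}
A space $X\in\operatorname{closure}(\mathcal{M})$ is \emph{diffeomorphically
stable} if every sequence in $\mathcal{M}$ that converges to $X$ has
eventually constant diffeomorphism type.
\end{definitionlet}

The answer depends on the singularities of $X$. Following \cite{BGP}, we say
that $x\in X$ is \emph{$(l,\delta)$--strained}, with \emph{strainer}
$\{(a_i,b_i)\}_{i=1}^{l}$, if the comparison angles satisfy
\[
\cang(a_i,x,b_i)>\pi-\delta\quad\text{and}\quad
\cang(y,x,z)>\tfrac{\pi}{2}-\delta
\]
for $y\in\{a_i,b_i\}$, $z\in\{a_j,b_j\}$, $i\neq j$. For $l\leq0$ there is no
condition. An embedding of a Riemannian manifold $S$ in $X$ is
\emph{infinitesimally isometric} if
$\operatorname{dist}^S/\operatorname{dist}^X\to1$ uniformly as
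$\operatorname{dist}^S\to0$. Our purpose is to give a short proof of the main
theorem of \cite{PW1}.

\begin{theoremlet}[Pro--Wilhelm]\label{thm:PW}
There is a $\delta(k,v,D,n)>0$ with the following property. Suppose that
$X\in\operatorname{closure}(\mathcal{M})$ contains finitely many pairwise
disjoint, infinitesimally isometrically embedded Riemannian manifolds without
boundary, called strata, such that
\begin{enumerate}
\item all points outside the strata are $(n,\delta)$--strained;
\item a stratum $S$ contains no $(\dim S+1,\delta)$--strained point;
\item compact strata have codimension $\leq3$;
\item noncompact strata have codimension $\leq2$, and their closures are
unions of strata.
\end{enumerate}
Then $X$ is diffeomorphically stable.
\end{theoremlet}

The proof is easier if one forgets the strata, and it then gives more.

\begin{theoremlet}\label{thm:main}
There is a $\delta(n)>0$ such that $X\in\operatorname{closure}(\mathcal{M})$
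is diffeomorphically stable whenever all of its points are
$(n-3,\delta)$--strained.
\end{theoremlet}

\begin{proof}[Proof of Theorem \ref{thm:PW} from Theorem \ref{thm:main}]
Let $x$ lie in a stratum $S$, and let $\{e_i\}$ be an orthonormal basis of
$T_xS$. As $t\to0$, the distances in $S$ among $x$ and the points
$\exp_x(\pm te_i)$ are asymptotic to their Euclidean values, and hence so are
the distances in $X$. Thus $x$ is $(\dim S,\delta)$--strained, and
$\dim S\geq n-3$. The other points are $(n,\delta)$--strained by hypothesis.
\end{proof}

\noindent\textbf{Example.} \emph{Let $Y$ be any noncollapsed limit of closed
$3$--manifolds with a lower curvature bound and an upper diameter bound.
Theorem \ref{thm:main} applies to the product of $Y$ with any closed
Riemannian manifold, however irregular the singular set of $Y$ may be.}
\medskip

The case of Theorem \ref{thm:PW} with no strata is due to Kuwae, Machigashira
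and Shioya \cite[Theorem 6.1]{KMS}. Dimension four is treated in \cite{PW2}
with no hypothesis on the singularities. Ge, Qian and Tuschmann \cite{GQT}
recently proved stability for all $n\leq6$, and they report an independent
announcement by Chambers, Pro and Wilhelm. For $n\geq7$ the theorem of
\cite{GQT} gives a diffeomorphism only off a set of codimension seven, and we
know of no earlier proof of Theorem \ref{thm:PW} in these dimensions besides
the original one. Some hypothesis is needed there: Galaz-Garc\'ia, Qian,
Tadman and Tuschmann \cite{GGQTT} found unstable limits for every $n\geq7$.
Their examples show that $n-3$ cannot be replaced by $n-7$ in Theorem
\ref{thm:main}.

Like Pro and Wilhelm, we extend a partially defined diffeomorphism over the
singular set along the fibers of strainer maps, which are disks of dimension
$\leq3$. The tool is a relative form of their Bundle Extension Lemma, which
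has a precursor in \cite{GW1}. We write $\partial T$ for the boundary sphere
bundle of a disk bundle $T$.

\begin{lemmalet}\label{lem:SH}
Let $T$ and $T'$ be smooth $\DD^m$--bundles over a cube $Q$, where
$1\leq m\leq3$, and let $Q_0\subset Q$ be closed. Let $\varphi$ be a
diffeomorphism, covering the identity of $Q$, from a neighborhood of
$\partial T\cup T|_{Q_0}$ onto a neighborhood of $\partial T'\cup T'|_{Q_0}$.
Then some bundle diffeomorphism $T\to T'$ agrees with $\varphi$ on a
neighborhood of $\partial T\cup T|_{Q_0}$.
\end{lemmalet}

\begin{proof}
In trivializations, $\varphi$ gives a map $Q\to\Diff(S^{m-1})$, together with
a lift to $\Diff(\DD^m)$ over a polyhedral neighborhood of $Q_0$. By the
theorems of Smale and Hatcher, $\Diff(\DD^m)\to\Diff(S^{m-1})$ is a
surjective fibration with contractible fibers. So the lift extends over $Q$,
and by approximation we may take it to be smooth. Uniqueness of collars, with
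parameters, makes it agree with $\varphi$ near $\partial T$ without changing
it near $Q_0$.
\end{proof}

The lemma requires a map that preserves fibers exactly, and it returns a map
with no bound on its derivative. This makes it hard to use repeatedly. Pro and
Wilhelm prepare for all of its uses in advance, by building a compatible
system of tubular neighborhoods of the strata, and that construction occupies
most of their paper. Here, when the turn of a new strainer map comes, we leave
the diffeomorphism alone and \emph{perturb the strainer map until the
diffeomorphism preserves it}.

To make this precise, assume without loss of generality that $k=-1$, and let
$M_\alpha$ and $M'_\alpha$ be two sequences in $\mathcal{M}$ converging to
$X$. It suffices to show that $M_\alpha$ and $M'_\alpha$ are diffeomorphic for
large $\alpha$. Realize the convergence by a metric on the disjoint union
\[
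\bX=X\sqcup\coprod M_\alpha\sqcup\coprod M'_\alpha,
\]
and put $\bM=X\cup\bigcup M_\alpha$ and $\bM'=X\cup\bigcup M'_\alpha$. These
spaces are compact. \emph{Near $E\subset X$} always means on a neighborhood of
$E$ in $\bX$, or in $\bM$ for maps defined there. So for compact $E$ it means
within a fixed distance of $E$, for all large $\alpha$. A function on an open
subset of $\bX$ is \emph{smooth} if it is continuous, and $C^\infty$ off $X$.
Statements about derivatives refer to points off $X$. A smooth map $q$ is an
\emph{$\eps$--perturbation} of a smooth map $p$ if, where $q$ is defined,
\[
q=p\ \text{ on }X\qquad\text{and}\qquad |dq-dp|\leq\eps .
\]

For $a\in X$ let $\rho_a:\bX\to\R$ be the standard smooth extension of the
distance from $a$, recalled in Subsection \ref{ss:dist}. Fix a small
$\delta_n>0$ and put $\delta_l=\delta_{l+1}^4$ for $l<n$. The \emph{rank} of
$x\in X$ is the largest $l\leq n$ for which $x$ is $(l,\delta_l)$--strained.
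The sets $\{\rank\geq l\}$ are open. An \emph{$l$--chart} on an open set
$U\subset X$ is a map $p=(\rho_{a_1},\dots,\rho_{a_l})$, where $\{(a_i,b_i)\}$
is an $(l,\delta_l)$--strainer at every point of $U$. A \emph{chart at $x$} is
an $l$--chart on a neighborhood of $x$ with $l=\rank x$.

\begin{definitionlet}
Let $\Omega\subset X$ be open. Let $\Phi$ be a continuous map from a
neighborhood of $\Omega$ in $\bM$ to $\bM'$ that fixes the points of $X$ and
is, on each $M_\alpha$, a local diffeomorphism to $M'_\alpha$. Call a map $f$
\emph{invariant} where $f\circ\Phi=f$. We say that $\Phi$ is
\emph{$\eps$--tame over $\Omega$} if, for each $x\in\Omega$, some chart at $x$
has an $\eps$--perturbation that is defined and invariant near $x$.
\end{definitionlet}

No compatibility is required between the perturbations at different points.

\begin{CET}
There is a $\Lambda(n)>1$ such that the following hold whenever
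$\delta_n\leq\eps\leq1/\Lambda$ and $\Phi$ is $\eps$--tame over $\Omega$.
\begin{enumerate}
\item For compact $E\subset\Omega$, the map $\Phi$ takes every small open
neighborhood of $E$ in $\bM$ homeomorphically onto an open neighborhood of $E$
in $\bM'$.
\item Suppose that $l\geq n-3$ and that $\Omega$ contains all points of rank
$>l$. Let $U\subset X$ be a union of disjoint open sets, each of which carries
an $l$--chart. Then there is a $\Lambda\eps$--tame map over $\Omega\cup U$.
\end{enumerate}
\end{CET}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta_n=\Lambda^{-4n-5}$ and $\delta=\delta_{n-3}$, so that every point
has rank $\geq n-3$. The set of $(l,\delta_l)$--strained points is covered by
open sets that carry $l$--charts. Since $\dim X=n$, Ostrand's theorem shows
that it is the union of $n+1$ sets $U$ as in Part 2.

Begin with the empty map, which is $\delta_n$--tame over $\emptyset$. Add the
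sets $U$ one at a time, first those with $l=n$, then those with $l=n-1$, and
so on. After at most $4(n+1)$ steps we have a $\Lambda^{-1}$--tame map over
$X$. By Part 1 with $E=X$, it is a diffeomorphism $M_\alpha\to M'_\alpha$ for
large $\alpha$.
\end{proof}

It remains to prove the Chart Extension Theorem. Section \ref{sec:tools}
collects estimates for strainers. The main steps, in Sections \ref{sec:inv}
and \ref{sec:ext}, are these.

\medskip
\begin{center}
\begin{tabular}{|l|p{8.2cm}|}
\hline
\textbf{Lemma \ref{lem:length}} & A tame map creates no shortcuts, although
its derivative may be unbounded.\\ \hline
\textbf{Proposition \ref{prop:inv}} & Hence any chart becomes invariant after
a small perturbation.\\ \hline
\textbf{Lemma \ref{lem:disk}} & The fibers of a perturbed chart contain small
disks about the singular points.\\ \hline
\textbf{Proposition \ref{prop:fill}} & A tame map that preserves these fibers
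extends across them.\\ \hline
\end{tabular}
\end{center}
\medskip

\noindent The results that we quote are stated in the appendix.

\begin{remarknonum}
Downward induction on the number of coordinates comes from the proof of
Perelman's Stability Theorem \cite{Kap2}, although we do not use that theorem.
Limiting the growth of errors by splitting a cover into boundedly many
disjoint families is also done in \cite{PW1}. The estimates of Section
\ref{sec:tools} are variants of those in \cite{BGP}; see also
\cite[Lemma 2.1]{GQT}. The new ingredient is Section \ref{sec:inv}.
\end{remarknonum}

\section{Tools from Alexandrov Geometry}\label{sec:tools}

From now on $C$ denotes various constants that depend only on $n$. We assume
that $\delta_n\leq\eps$ and that $\eps$ is sufficiently small in terms of $n$.
The distance between $x$ and $y$ is written $|xy|$.

\subsection{Smoothed Distance Functions}\label{ss:dist}

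Let $a\in X$, and let $M$ be $M_\alpha$ or $M'_\alpha$. Following \cite{OS},
average the functions $y\mapsto|zy|$ over the $z$ in the $1/\alpha$--ball of
$M$ about a point nearest to $a$. The result is $C^1$, and its gradient at $y$
is the average of the terminal unit velocities of the segments from $z$ to
$y$. Let $\rho_a|_M$ be a Greene--Wu smoothing of it, with $C^1$--error at
most $1/\alpha$, and let $\rho_a(y)=|ay|$ on $X$.

Let $x\in X\setminus\{a,b\}$. By Hessian comparison, and provided that the
smoothings are fine enough, $\Hess\rho_a\leq\lambda$ near $x$ for some
$\lambda>0$. By Toponogov's theorem, as $y\to x$,
\[
\limsup|\nabla\rho_a|\leq1\quad\text{and}\quad
\limsup\langle\nabla\rho_a,\nabla\rho_b\rangle\leq\cos\cang(a,x,b).
\]
So if $(a,b)$ is a $(1,\delta)$--strainer at $x$, then near $x$
\begin{equation}\label{eq:opp}
|\nabla(\rho_a+\rho_b)|\leq\delta\quad\text{and}\quad
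\bigl||\nabla\rho_a|-1\bigr|\leq\delta .
\end{equation}
It follows that near each point of an $l$--chart, the gradients of its
components are orthonormal up to an error $C\delta_l$. Note also that a
gradient bound near $x$ gives the same Lipschitz bound on a small ball of $X$
about $x$.

\begin{lemma}\label{lem:straight}
Let $f=\sum c_i\rho_{a_i}$, where each $a_i$ belongs to a
$(1,\delta)$--strainer at $x$, and put $\theta=3\delta\sum|c_i|$.
\begin{enumerate}
\item For small $r$, the derivative of $f$ varies by at most $\theta$ along
any unit speed geodesic of length $\leq2r$, minimal or not, that starts in
$B(x,r)\setminus X$.
\item $\limsup_{y\to x}|\nabla f|\leq\liminf_{y\to x}|\nabla f|+2\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(a,b)$ be one of the strainers. Along the geodesic, the derivatives of
$\rho_a$ and $\rho_b$ can increase by at most $2\lambda r\leq\delta$. Their
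sum stays in $[-\delta,\delta]$ by \eqref{eq:opp}, so neither can decrease by
more than $3\delta$. This proves Part 1.

Let $y_j\to x$ and $z_j\to x$ realize the upper limit $s^+$ and the lower
limit $s^-$. Follow the geodesic from $y_j$ in the direction of $\nabla f$ for
time $r$. The endpoints subconverge to a $w\in X$ with $|xw|\leq r$ and
$f(w)-f(x)\geq r(s^+-\theta)$. Segments from $z_j$ to points tending to $w$
give $f(w)-f(x)\leq r(s^-+\theta)$.
\end{proof}

\subsection{Charts and Their Properties}

A chart at $x$ nearly spans every other strainer of the same quality.

\begin{lemma}\label{lem:span}
Let $p$ be a chart at a point $x$ of rank $l$, and let $a$ belong to a
$(1,\delta_l)$--strainer at $x$. There is a linear $\ell:\R^l\to\R$ with
$|\ell|\leq2$ and $|\nabla(\rho_a-\ell\circ p)|\leq C\delta_n$ near $x$.
\end{lemma}

\begin{proof}
Take points $x_j\to x$ off $X$, and project $\nabla\rho_a(x_j)$ orthogonally
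to the span of the $\nabla p_i(x_j)$. After passing to a subsequence, the
coefficients converge to those of an $\ell$ with $|\ell|\leq2$, and
$h=\rho_a-\ell\circ p$ satisfies $|\nabla h(x_j)|\to t$ for some $t$. By Lemma
\ref{lem:straight}(2) it is enough to show that $t\leq\delta_n$. If $l=n$,
then $t=0$.

Suppose that $l<n$ and $t>\delta_n$. Put $F=(p,h/t)$ and
$\eta=\delta_l/\delta_n\leq\delta_{l+1}^3$. The $l+1$ gradients $\nabla F_i$
are orthonormal up to $C\eta$ at $x_j$ for large $j$. Lemma
\ref{lem:straight}(2), applied to the $F_i$ and their pairwise sums, shows
that the same holds near $x$. So $F$ is $(1+C\eta)$--Lipschitz on a small ball
of $X$ about $x$.

Follow the geodesics from $x_j$ in the directions $\pm\nabla F_i$ for a small
time $r$. By Lemma \ref{lem:straight}(1), their endpoints subconverge to
points $w_i^\pm$ with
\[
|xw_i^\pm|\leq r\quad\text{and}\quad|F(w_i^\pm)-F(x)\mp re_i|\leq C\eta r .
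\]
By the Lipschitz bound, the distances among $x$ and the $w_i^\pm$ are at least
$1-C\eta$ times those among $0$ and the $\pm re_i$. So the $w_i^\pm$ form an
$(l+1,C\sqrt\eta)$--strainer at $x$. As $C\sqrt\eta<\delta_{l+1}$, this
contradicts $\rank x=l$.
\end{proof}

The last part of the next lemma is all that we need to know about the shape of
the singular set.

\begin{lemma}\label{lem:radial}
Let $p$ be a chart at a point $x$ of rank $l$. For all $y\in X\setminus\{x\}$
close enough to $x$,
\begin{enumerate}
\item $x$ belongs to a $(1,\delta_l)$--strainer at $y$;
\item $\bigl|dp(\nabla\rho_x)-\frac{p(y)-p(x)}{|xy|}\bigr|\leq C\delta_l$ near
$y$;
\item if $\rank y=l$, then $|xy|\leq3\,|p(y)-p(x)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_j\to x$, and rescale $X$ by $1/|xy_j|$. The $y_j$ subconverge to a unit
vector $\xi$ of the tangent cone at $x$. If $b_j\to2\xi$, then
$\cang(x,y_j,b_j)\to\pi$. This proves Part 1.

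Consider a segment from a point $z$ close to $x$ to a point close to $y$. By
Lemma \ref{lem:straight}(1), the derivative of $p$ at its end is within
$C\delta_l$ of the mean derivative along it. Averaging over $z$ gives Part 2.

If $\rank y=l$, then $p$ is a chart at $y$. By Part 1 and Lemma
\ref{lem:span}, there is an $\ell$ with $|\ell|\leq2$ and
$|\nabla(\rho_x-\ell\circ p)|\leq C\delta_n$ near $y$. Taking the inner
product with $\nabla\rho_x$ and using \eqref{eq:opp} and Part 2, we get
$\ell(p(y)-p(x))\geq(1-C\delta_n)|xy|$. Part 3 follows.
\end{proof}

\begin{lemma}\label{lem:top}
Let $x$ have rank $n$, and let $q$ be an $\eps$--perturbation, near $x$, of a
chart at $x$. Let $r$ be small, $\alpha$ large, and $M=M_\alpha$ or
$M'_\alpha$. Then $q$ embeds $B(x,r)\cap M$ with $|q(y)-q(z)|\geq|yz|/2$, and
the image contains $B(q(x),r/5)$.
\end{lemma}

\begin{proof}
The differential of $q$ is within $C\eps$ of an isometry. By Lemma
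\ref{lem:straight}(1), the derivative of $q$ varies by at most $C\eps$ along a
segment from $y$ to $z$, which gives the inequality. The last assertion
follows because $q$ is open on $M$ and keeps the boundary of $B(x,r/2)\cap M$
outside $B(q(x),r/5)$.
\end{proof}

\section{Invariant Functions of a Tame Map}\label{sec:inv}

In this section $\Phi$ is $\eps$--tame over $\Omega$.

\subsection{Tame Maps Create No Shortcuts}

\begin{proof}[Proof of Part 1 of the Chart Extension Theorem]
Let $x\in\Omega$, let $r$ be small, and let $B'\subset M'_\alpha$ be the
$2r$--ball about a point nearest to $x$. On $\bar B(x,3r)\cap M_\alpha$ the
displacement of $\Phi$ tends to $0$ as $\alpha\to\infty$. So for large
$\alpha$,
\[
\Phi:B(x,3r)\cap\Phi^{-1}(B')\longrightarrow B'
\]
is a proper local diffeomorphism, hence a covering. Choose $y\in X$ of rank
$n$ with $|xy|<r$, and $y_\alpha\in M_\alpha$ tending to $y$. All preimages of
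$\Phi(y_\alpha)$ tend to $y$. By tameness and Lemma \ref{lem:top}, $\Phi$ is
injective near $y$, so the covering has one sheet. Thus $\Phi$ is open and
locally injective. Being injective on the compact set $E$, it is injective
near $E$.
\end{proof}

Let $g$ and $g'$ be the metrics of $M_\alpha$ and $M'_\alpha$. On the domain
of $\Phi$ in $M_\alpha$, define a Riemannian metric $\hat g$ by its norm on
covectors:
\[
|\xi|_{\hat g}^2=|\xi|_g^2+|\xi|_{\Phi^*g'}^2 .
\]
An invariant function $f$ satisfies
\begin{equation}\label{eq:hat}
|df|^2_{\hat g}=|\nabla f|^2+|\nabla f|^2\circ\Phi .
\end{equation}
So to find invariant functions with small gradient on both manifolds, we must
find functions with small $\hat g$--Lipschitz constant. At a point, $\hat g$
may be far smaller than $g$. The next lemma says that at any fixed scale the
loss is bounded.

\begin{lemma}\label{lem:length}
Let $c_j$ be curves in $M_{\alpha_j}$, with $\alpha_j\to\infty$, that
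accumulate only on a compact set $E\subset\Omega$. If their endpoints converge
to $x$ and $y$, then
\begin{equation}\label{eq:length}
|xy|\leq6\liminf\len_{\hat g}(c_j).
\end{equation}
\end{lemma}

\begin{proof}
We prove this for $E\subset\{\rank\geq l\}$ by downward induction on $l$. The
case $l=n+1$ is vacuous. We pass to subsequences freely.

\emph{Step 1. Each $x\in E$ has an $r>0$ such that \eqref{eq:length} holds if
the curves lie in $\bar B(x,r)$ and their initial points tend to $x$.}

If $\rank x>l$, this is the induction hypothesis. Otherwise let $q$ be an
invariant $\eps$--perturbation of a chart $p$ at $x$. Choose $r$ so small that
on $\bar B(x,r)$ Lemma \ref{lem:radial} applies and, by \eqref{eq:hat},
$|dq|_{\hat g}\leq2$. The set $Z$ of points of rank $l$ in $\bar B(x,r)$ is
compact and contains $x$.

Given $\sigma>0$, cut $c_j$ at its last point at distance $\leq\sigma$ from
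$Z$. Let the cut points tend to $w$, and let the $\hat g$--lengths of the two
pieces tend to $L_1$ and $L_2$. Then $|p(w)-p(x)|\leq2L_1$. Since $w$ is
within $\sigma$ of $Z$, Lemma \ref{lem:radial}(3) gives
$|xw|\leq6L_1+C\sigma$. The second piece either is a point or stays at
distance $\geq\sigma$ from $Z$, so $|wy|\leq6L_2$ by induction. Add the two
inequalities and let $\sigma\to0$.

\emph{Step 2. The general case.} We may assume that the lengths tend to
$L<\infty$. Parameterize the $c_j$ on $[0,1]$ with constant $\hat g$--speed.
They are equicontinuous as maps to $\bX$. Otherwise there would be subarcs
whose $\hat g$--lengths tend to $0$, whose diameters are bounded below, and
whose initial points tend to some $z\in E$. Stopping them where they first
leave a small ball about $z$ would contradict Step 1.

So the $c_j$ converge uniformly to a curve $c$ in $E$. For each $t$, Step 1 at
$c(t)$ gives $|c(t)c(t')|\leq6L|t-t'|$ for all $t'$ close to $t$. Hence $c$ is
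$6L$--Lipschitz.
\end{proof}

\subsection{How to Make a Chart Invariant}

\begin{lemma}\label{lem:lip}
Let $x\in\Omega$, and let $h$ be $L$--Lipschitz on a neighborhood of $x$ in
$X$, where $L>0$. Near $x$ there is a smooth invariant function $\tilde h$
with $\tilde h=h$ on $X$ and $|\nabla\tilde h|\leq7L$.
\end{lemma}

\begin{proof}
Extend $h$ to an $L$--Lipschitz function on $\bX$. Let $W$ be a small open
ball about $x$ in $\bM$. For $y\in W\cap M_\alpha$, use McShane's formula
\[
h_\alpha(y)=\inf_c\bigl\{h(c(1))+6L\cdot\len_{\hat g}(c)\bigr\},
\]
where $c:[0,1]\to W\cap M_\alpha$ starts at $y$. Constant curves give
$h_\alpha\leq h$, and Lemma \ref{lem:length} gives $\sup(h-h_\alpha)\to0$. The
function $h_\alpha$ is locally $6L$--Lipschitz for $\hat g$. Approximate it to
within $1/\alpha$ by a smooth $\tilde h$ with $|d\tilde h|_{\hat g}\leq7L$.
Put $\tilde h=h$ on $X$, and use $\tilde h\circ\Phi^{-1}$ on $\Phi(W)$. By
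Part 1 of the Chart Extension Theorem this defines a smooth function near $x$,
and \eqref{eq:hat} bounds its gradient.
\end{proof}

\begin{proposition}\label{prop:inv}
Let $O\subset\Omega$ be open. Suppose that, at each $x\in O$, the point $a$
belongs to a $(1,\delta_{\rank x})$--strainer. Then $\rho_a$ has a
$C\eps$--perturbation, defined on all of $\bX$, that is invariant near $O$.
\end{proposition}

\begin{proof}
Let $x\in O$, and let $q$ be an invariant $\eps$--perturbation of a chart $p$
at $x$. With $\ell$ as in Lemma \ref{lem:span}, the restriction $h$ of
$\rho_a-\ell\circ p$ to $X$ is $C\delta_n$--Lipschitz on a ball about $x$.
Hence, near $x$,
\[
u_x=\ell\circ q+\tilde h
\]
is an invariant $C\eps$--perturbation of $\rho_a$.

To patch these, apply Lemma \ref{lem:lip} to the distance from $x$, and
compose the result with a cutoff function on $\R$. Ignoring finitely many
$\alpha$, we get a smooth $\beta_x:\bX\to[0,1]$ with bounded gradient that is
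invariant near $\Omega$, equals $1$ near $x$, and has compact support in the
domain of $u_x$. Cover a compact set $E\subset O$ by the interiors of finitely
many sets $\{\beta_{x_i}=1\}$, and put
\[
\chi_i=\beta_{x_i}\prod_{j<i}(1-\beta_{x_j}),\qquad
f=\rho_a+\sum\chi_i\,(u_{x_i}-\rho_a).
\]
We have $\sum\chi_i\leq1$, with equality near $E$. So $f=\sum\chi_iu_{x_i}$ is
invariant near $E$, and everywhere
\[
|\nabla(f-\rho_a)|\leq C\eps+\sum|u_{x_i}-\rho_a|\,|\nabla\chi_i| .
\]
The last sum tends to $0$ uniformly as $\alpha\to\infty$, because
$u_{x_i}=\rho_a$ on $X$.

A diagonal argument completes the proof. Exhaust $O$ by compact sets $E_j$,
each interior to the next, and let $f_j$ be the corresponding functions.
Choose $r_j\to0$ and $\alpha_1<\alpha_2<\cdots$ so that, for
$\alpha\geq\alpha_j$, the gradient bound holds for $f_j$,
$|f_j-\rho_a|\leq1/j$, the function $f_j$ is invariant within $r_j$ of $E_j$,
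and $M_\alpha$ lies within $r_j$ of $X$. Use $f_j$ on $M_\alpha\cup M'_\alpha$
for $\alpha_j\leq\alpha<\alpha_{j+1}$, and $\rho_a$ on the rest of $\bX$.
\end{proof}

\section{Establishing the Chart Extension Theorem}\label{sec:ext}

\subsection{The Disk Bundles}

\begin{lemma}\label{lem:disk}
Let $p$ be a chart at a point $x$ of rank $l$, where $n-3\leq l<n$. Let $q$ be
an $\eps$--perturbation of $p$ near $x$, and let $f:\bX\to\R$ be an
$\eps$--perturbation of $\rho_x$. For each small $r>0$ there is a ball
$V\subset\R^l$ about $p(x)$ such that, for large $\alpha$ and $M=M_\alpha$ or
$M'_\alpha$,
\[
q:\{y\in M: q(y)\in V,\ f(y)\leq r\}\longrightarrow V
\]
is a smooth $\DD^{n-l}$--bundle with boundary $\{f=r\}$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ put $(q_t,f_t)=(1-t)(p,\rho_x)+t(q,f)$. If $r$ is small, every
$q_t$ is a submersion near $\bar B(x,r)\cap X$. By Parts 1 and 2 of Lemma
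\ref{lem:radial}, the gradients of $p_1,\dots,p_l,\rho_x$ are orthonormal up
to $C\delta_l$ near
\begin{equation}\label{eq:punct}
\{y\in X: p(y)=p(x),\ 0<|xy|\leq r\},
\end{equation}
so every $(q_t,f_t)$ is a submersion there. Hence, for small $V$ and large
$\alpha$, the map $(y,t)\mapsto(q_t(y),t)$ is a proper submersion from
$\{q_t\in V,\ f_t\leq r\}\subset M\times[0,1]$ to $V\times[0,1]$, and so is
its restriction to $\{f_t=r\}$. By Ehresmann's theorem it is a trivial bundle.
Its fiber is $F(r)$, where
\[
F(s)=\{y\in M:p(y)=p(x),\ \rho_x(y)\leq s\}.
\]

Fix a small $s>0$. Since $(p,\rho_x)$ is a submersion near \eqref{eq:punct},
for large $\alpha$ the manifold $F(r)$ is $F(s)$ with a collar attached. So
the inclusion
\[
F(s)\hookrightarrow\{p\in V,\ \rho_x\leq r\}\cong V\times F(r)
\]
is a homotopy equivalence. Let $x_M\in M$ be a point nearest to $x$. The
source lies in $B(x_M,2s)$, and the target contains a ball about $x_M$ whose
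radius is independent of $s$ and $\alpha$. By the Grove--Petersen theorem, the
inclusion is null-homotopic if $s$ is small. Thus $F(r)$ is a compact
contractible manifold of dimension $\leq3$, and so it is a disk.
\end{proof}

\begin{remark}\label{rem:poincare}
In dimension three the last sentence uses the Poincar\'e conjecture. This is
only a convenience. The contractible manifold $F(s)$ is bounded by a
$2$--sphere, so by Alexander's theorem it is enough to embed $F(s)$ in a disk.
For this one can use Perelman's concave functions \cite{Per,Kap1} on a fiber,
as in \cite[Section 3]{PW1} and \cite[Proposition 2.3]{GQT}.

Choose finitely many segments from $x$ whose directions are $\pi/8$--dense,
and a small ball $B_j$ about an interior point of each. For large $N$, let
$h_j(y)$ be the average over $z\in B_j\cap M$ of $\phi(|zy|-|zx_M|)$, where
$\phi(t)=t-Nt^2$. The volume of $B_j\cap M$ is bounded below. By volume
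comparison, the points seen from $y$ within an angle $\eta$ of a given
hyperplane have volume $O(\eta)$. Hence $h_j$ is $(-2cN)$--concave on
$B(x_M,1/(4N))$, with $c>0$ independent of $\alpha$ and $N$. On half of this
ball, a smoothing $h$ of $\min_jh_j$ satisfies $|\nabla h|\leq2$ and
$\Hess h\leq-cN$. By Toponogov's theorem it also satisfies
$h(y)\leq h(x_M)-|x_My|/2+o(1)$ as $\alpha\to\infty$.

Put $H=h+3\sum(\rho_{a_i}+\rho_{b_i})$, where $\{(a_i,b_i)\}$ is the strainer
of $p$. At a critical point of $H|_{F(r)}$ we have
$\nabla H=\sum c_i\nabla\rho_{a_i}$, and $|c_i|\leq3$ by \eqref{eq:opp}. The
Hessian of $H|_{F(r)}$ there is the restriction of
\[
\Hess\Bigl(H-\sum c_i\rho_{a_i}\Bigr)\leq-cN+9n\lambda<0 .
\]
So every critical point is a nondegenerate local maximum. By \eqref{eq:opp}
again, $H(y)\leq H(x_M)-|x_My|/4+o(1)$. Thus for small $s$ and large $\alpha$,
some compact regular superlevel set of $H|_{F(r)}$ contains $F(s)$. By Morse
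theory its components are disks.
\end{remark}

\subsection{Extending Across the Fibers}

Adopt the hypotheses of Part 2 of the Chart Extension Theorem. The pieces of
$U$ have disjoint neighborhoods in $\bX$, so their charts combine to a single
map $p$ near $U$. Points of $U$ have rank $\geq l$, and those outside $\Omega$
have rank exactly $l$. Apply Proposition \ref{prop:inv} to each coordinate of
each chart. This gives a $C\eps$--perturbation $q$ of $p$ that is defined near
$U$ and invariant near $U\cap\Omega$.

\begin{proposition}\label{prop:fill}
Let $A\subset U$ and $E\subset\Omega$ be compact, and let $\sigma>0$. There
are local diffeomorphisms $\Psi$ from $M_\alpha$ to $M'_\alpha$, defined near
$A\cup E$ and moving points by less than $\sigma$, such that
\[
\Psi=\Phi\ \text{ near }E\qquad\text{and}\qquad q\circ\Psi=q\ \text{ near }A .
\]
\end{proposition}

\begin{proof}
We use Lemmas \ref{lem:top} and \ref{lem:disk} with $C\eps$ in place of
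$\eps$. Suppose first that $l=n$. By Lemma \ref{lem:top} and compactness,
there is an $r\in(0,\sigma)$ such that each $y\in M_\alpha$ near $A$ has
exactly one $\Psi(y)\in M'_\alpha\cap B(y,r)$ with $q(\Psi(y))=q(y)$. This
$\Psi$ is a local diffeomorphism. By uniqueness it agrees with $\Phi$ near
$A\cap E$, so we can extend it by $\Phi$ near $E$.

Now let $l<n$. We prove the proposition under the extra assumption that $p(A)$
lies in a finite union $Y$ of affine $i$--planes, by induction on $i$. For
$i=l$ this is no restriction. For $i=-1$ the set $A$ is empty, and we take
$\Psi=\Phi$. Throughout the induction step, $\alpha$ is large.

\emph{Step 1. Cylinders about $Z=A\setminus\Omega$.} For $x\in Z$, Lemma
\ref{lem:radial}(1) and Proposition \ref{prop:inv} give a
$C\eps$--perturbation $f_x$ of $\rho_x$ that is invariant near the part of
$\Omega$ in a ball $B_x$ about $x$.

For $b\in p(Z)$, the compact set $Z_b=Z\cap p^{-1}(b)$ is finite, by Lemma
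\ref{lem:radial}(3). Choose $r=r(b)<\sigma/4$ small enough for Lemmas
\ref{lem:radial} and \ref{lem:disk} at each $x\in Z_b$. We also ask that the
balls $\bar B(x,2r)$ be disjoint, miss $E$, and meet $X$ inside $U\cap B_x$.
By Lemma \ref{lem:radial}(3), the points $y\in X$ with $p(y)=b$ and $|xy|=r$
have rank $>l$, so they lie in $\Omega$. Hence there is a ball $V_b$ about $b$
over which Lemma \ref{lem:disk} holds for each $x\in Z_b$, and for which
\[
\{y\in X:p(y)\in V_b,\ |xy|=r\}\subset\Omega,\qquad
Z\cap p^{-1}(V_b)\subset\bigcup_{x\in Z_b}B(x,r).
\]

Take a cubical grid in $\R^l$ so fine that each closed cube $Q$ that meets
$p(Z)$ lies in some $V_b$, and fix one such $b$ for each $Q$. Let $G$ be the
union of the boundaries of these cubes. We place the grid so that none of its
hyperplanes contains a plane of $Y$. Then $Y\cap G$ lies in a finite union of
$(i-1)$--planes. To $Q$ and $x\in Z_b$ associate the \emph{cylinder} and its
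\emph{side},
\[
T=\{q\in Q,\ f_x\leq r\}\subset\bX,\qquad \partial T=T\cap\{f_x=r\}.
\]
Distinct cylinders meet only over $G$. Their union $\bT$ is a closed
neighborhood of $Z$ that misses $E$.

\emph{Step 2. The induction hypothesis.} Let $S\subset\Omega$ be a compact
neighborhood in $X$ of the union of the sets $\partial T\cap X$. Put
\[
A'=\bigl(A\cup(\bT\cap X)\bigr)\cap p^{-1}(Y\cap G),\qquad
E'=E\cup\overline{A\setminus\bT}\cup S .
\]
Then $A'\subset U$ and $E'\subset\Omega$ are compact. Let $\Psi'$ be given by
induction for $A'$, $E'$ and a small $\sigma'\leq\sigma$.

Fix a cylinder $T$, over a cube $Q$. There is an $s>0$, independent of
$\sigma'$ and $\alpha$, such that $\Psi'=\Phi$ within distance $s$ of
$\partial T$, and $\Phi$ preserves $q$ and $f_x$ there. By Part 1 of the Chart
Extension Theorem, $\Psi'$ is a fiber preserving diffeomorphism between
neighborhoods of the sides of the disk bundles $T\cap M_\alpha$ and
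$T\cap M'_\alpha$.

By the choice of $A'$, there is a neighborhood of $Y\cap\partial Q$ in $Q$,
independent of $\alpha$, over which $\Psi'$ is defined on whole fibers of
$T\cap M_\alpha$ and preserves $q$. Take $\sigma'<s$. A point that $\Psi'$
sends to $\partial T$ is then within $s$ of $\partial T$, where $f_x$ is
preserved. So the interior of such a fiber cannot be sent across $\partial T$.
Hence $\Psi'$ maps the fiber to the corresponding disk in $T\cap M'_\alpha$ by
a covering map, that is, by a diffeomorphism.

\emph{Step 3. The extension.} Lemma \ref{lem:SH} now gives a bundle
diffeomorphism
\[
\Psi_T:T\cap M_\alpha\longrightarrow T\cap M'_\alpha
\]
that agrees with $\Psi'$ on a collar of the side, and also over a neighborhood
$Q_0$ of $Y\cap\partial Q$ that is independent of $\alpha$. Let $\Psi$ be
$\Psi_T$ on each cylinder $T$, and $\Psi'$ off $\bT$. We check that $\Psi$ is
well defined and has the required properties near each $y\in A\cup E$.
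\begin{itemize}
\item If $y\notin\bT$, then $y\in E'$ and $\Psi=\Phi$ near $y$. This includes
all $y\in E$. If $y\in A$, then $y\in U\cap\Omega$, so $q$ is preserved.
\item If $y\in A\cap\bT$ and $p(y)\in G$, then $y\in A'$. Near $y$, every
$\Psi_T$ that is defined agrees with $\Psi'$, so $\Psi=\Psi'$.
\item If $y\in A\cap\bT$ and $p(y)\notin G$, then $y$ lies in just one
cylinder $T$. Either $\Psi=\Psi_T$ near $y$, or $y\in\partial T$, where
$\Psi_T$ joins $\Psi'=\Phi$ smoothly.
\end{itemize}
Finally, the cylinders have diameter $<\sigma$, so $\Psi$ moves points by less
than $\sigma$.
\end{proof}

\begin{proof}[Proof of Part 2 of the Chart Extension Theorem]
Exhaust $U$ by compact sets $A_j$ and $\Omega$ by compact sets $E_j$. Let
$\Psi_j$ be given by Proposition \ref{prop:fill} for $A_j$, $E_j$ and
$\sigma=1/j$. As at the end of the proof of Proposition \ref{prop:inv}, use
$\Psi_j$ on $M_\alpha$ for $\alpha_j\leq\alpha<\alpha_{j+1}$, where the
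$\alpha_j$ grow fast enough. The resulting map $\Psi$ is defined near
$\Omega\cup U$. Its displacement tends to $0$, so the identity of
$\Omega\cup U$ extends it continuously.

Near a point of $\Omega$ we have $\Psi=\Phi$, so the tameness condition still
holds there. At a point $x\in U\setminus\Omega$, the map $p$ is a chart at
$x$, and its $C\eps$--perturbation $q$ satisfies $q\circ\Psi=q$ near $x$. Thus
$\Psi$ is $C\eps$--tame. Take $\Lambda\geq C$ so large that
$\eps\leq1/\Lambda$ meets all of our smallness assumptions.
\end{proof}

This completes the proofs of Theorems \ref{thm:PW} and \ref{thm:main}.

\section{Appendix: Conventions and Quoted Results}

A \emph{segment} is a minimal geodesic. Moving the points of a strainer toward
$x$ along segments makes its comparison angles increase to the actual angles.
So whether $x$ is $(l,\delta)$--strained depends neither on the scale nor on
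the choice of lower curvature bound, which is why we may take $k=-1$.

Besides standard comparison geometry and differential topology, we have used
the following.

\begin{enumerate}
\item \emph{Burago--Gromov--Perelman} \cite[Sections 6 and 7]{BGP}. An
$n$--dimensional Alexandrov space has covering dimension $n$. Its
$(n,\delta)$--strained points are dense for every $\delta>0$. Its blow-ups at
a point converge to the Euclidean cone over the space of directions, which is
compact.

\item \emph{Ostrand} \cite[Theorem 3.2.4]{Eng}. Every open cover of a metric
space of covering dimension $\leq n$ has an open refinement that is the union
of $n+1$ families of pairwise disjoint sets.

\item \emph{Greene--Wu} \cite[Section 2]{GrWu}. A locally $L$--Lipschitz
function on a Riemannian manifold is a uniform limit of smooth functions whose
gradients have norm $\leq L+o(1)$. On compact sets, Riemannian convolution
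also preserves an upper Hessian bound up to $o(1)$, and it converges in $C^1$
if the function is $C^1$.

\item \emph{Grove--Petersen} \cite{GP}. There are $r_0,R>0$, depending only on
$n,k,v,D$, such that in any $M\in\mathcal{M}$ each ball of radius $r<r_0$ is
contractible in the concentric ball of radius $Rr$.

\item \emph{Smale and Hatcher} \cite{Sm,Hat}. For $1\leq m\leq3$, every
diffeomorphism of $S^{m-1}$ extends to $\DD^m$, and the group of
diffeomorphisms of $\DD^m$ that fix the boundary pointwise is contractible.
The restriction map $\Diff(\DD^m)\to\Diff(S^{m-1})$ is a fibration by isotopy
extension; see \cite{Pal}.

\item \emph{Perelman}; see \cite{MT}. A compact contractible smooth
$3$--manifold is diffeomorphic to $\DD^3$. Remark \ref{rem:poincare} replaces
this by Alexander's theorem that a smooth $2$--sphere in $\R^3$ bounds a
smooth disk.
\end{enumerate}

\begin{thebibliography}{99}

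\bibitem{BGP} Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D.~Alexandrov
spaces with curvature bounded below}, Russian Math. Surveys \textbf{47}
(1992), no.~2, 1--58.

\bibitem{Eng} R.~Engelking, \emph{Dimension Theory}, North-Holland, 1978.

\bibitem{GGQTT} F.~Galaz-Garc\'ia, C.~Qian, L.~Tadman and W.~Tuschmann,
\emph{Diffeomorphism stability under a lower sectional curvature bound},
arXiv:2612.21152.

\bibitem{GQT} J.~Ge, C.~Qian and W.~Tuschmann, \emph{Differentiable stability
outside a set of codimension seven}, arXiv:2612.24806.

\bibitem{GrWu} R.~Greene and H.~Wu, \emph{$C^\infty$ approximations of convex,
subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{12} (1979), 47--84.

\bibitem{GP} K.~Grove and P.~Petersen, \emph{Bounding homotopy types by
geometry}, Ann. of Math. \textbf{128} (1988), 195--206.

\bibitem{GW1} K.~Grove and F.~Wilhelm, \emph{Hard and soft packing radius
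theorems}, Ann. of Math. \textbf{142} (1995), 213--237.

\bibitem{GW2} K.~Grove and F.~Wilhelm, \emph{Metric constraints on exotic
spheres via Alexandrov geometry}, J. Reine Angew. Math. \textbf{487} (1997),
201--217.

\bibitem{Hat} A.~Hatcher, \emph{A proof of the Smale conjecture,
$\Diff(S^3)\simeq O(4)$}, Ann. of Math. \textbf{117} (1983), 553--607.

\bibitem{Kap1} V.~Kapovitch, \emph{Regularity of limits of noncollapsing
sequences of manifolds}, Geom. Funct. Anal. \textbf{12} (2002), 121--137.

\bibitem{Kap2} V.~Kapovitch, \emph{Perelman's stability theorem}, Surveys in
Differential Geometry XI, International Press, 2007, 103--136.

\bibitem{KMS} K.~Kuwae, Y.~Machigashira and T.~Shioya, \emph{Sobolev spaces,
Laplacian, and heat kernel on Alexandrov spaces}, Math. Z. \textbf{238}
(2001), 269--316.

\bibitem{MT} J.~Morgan and G.~Tian, \emph{Ricci Flow and the Poincar\'e
Conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

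\bibitem{OS} Y.~Otsu and T.~Shioya, \emph{The Riemannian structure of
Alexandrov spaces}, J. Differential Geom. \textbf{39} (1994), 629--658.

\bibitem{Pal} R.~Palais, \emph{Local triviality of the restriction map for
embeddings}, Comment. Math. Helv. \textbf{34} (1960), 305--312.

\bibitem{Per} G.~Perelman, \emph{Elements of Morse theory on Aleksandrov
spaces}, St. Petersburg Math. J. \textbf{5} (1994), 205--213.

\bibitem{PW1} C.~Pro and F.~Wilhelm, \emph{Diffeomorphism stability and
codimension three}, arXiv:1606.01828.

\bibitem{PW2} C.~Pro and F.~Wilhelm, \emph{Stability, finiteness and dimension
four}, arXiv:2006.02450.

\end{thebibliography}

\end{document}
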